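\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}_p}
\newcommand{\mf}{\mathsf{m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dr}{\,\mathrm{d}r}

\title{\textbf{Convergence rates in relative error by comparison\\ for the fast $p$-Laplace evolution equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative integrable solutions of $\partial_tu=\Delta_pu$ in $\rn$, with $\frac{2N}{N+1}<p<2$. Bonforte, Chlebicka and Simonov used an entropy method to show that, for data in the natural tail class $\X$, the relative error with respect to the Barenblatt solution decays like a power of time. In the lower part of this range they also required the datum to lie between two Barenblatt profiles.

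We give a short proof of their theorem based on comparison. A reflection argument traps the solution between two radial solutions of almost equal mass, and radial solutions are controlled through their mass in balls. The proof needs no additional assumption on the datum, and it gives the rate $t^{-1/4}$ in every dimension and for every $p$ in the range.
\end{abstract}

\section{Introduction}

The subject of this note is the behaviour for large times of solutions to the Cauchy problem
\begin{equation}\tag{CPLE}\label{CPLE}
\begin{cases}
\partial_tu=\dv\left(|\nabla u|^{p-2}\nabla u\right), & t>0,\ x\in\rn,\\
u(0,x)=u_0(x)\ge0, & x\in\rn,
\end{cases}
\end{equation}
in the \emph{good fast diffusion range} $p_c:=\frac{2N}{N+1}<p<2$. For these exponents mass is conserved, and a Dirac mass $M\delta_0$ evolves into the \emph{Barenblatt solution}
\begin{equation}\label{barenblatt}
\B_M(t,x)=t^{\frac1{2-p}}\left[b_1\left(t\,M^{p-2}\right)^{\beta p'}+b_2|x|^{p'}\right]^{-\frac{p-1}{2-p}},\qquad \beta:=\frac1{p-N(2-p)},\quad p':=\frac p{p-1}.
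\end{equation}
Here $b_2=\frac{2-p}p\beta^{1/(p-1)}$, and $b_1=b_1(p,N)>0$ is fixed so that $\B_M(t,\cdot)$ has mass $M$. The change of variables
\begin{equation}\label{change}
v(\tau,y)=e^{N\tau}u(t,e^\tau y),\qquad t=\beta\left(e^{\tau/\beta}-1\right),
\end{equation}
turns \eqref{CPLE} into the nonlinear Fokker--Planck problem
\begin{equation}\tag{R-CPLE}\label{RCPLE}
\partial_\tau v=\dv\left(|\nabla v|^{p-2}\nabla v+y\,v\right),\qquad v(0,\cdot)=v_0=u_0.
\end{equation}
It also turns $\B_M(t+\beta,x)$ into the stationary profile
\[
V_D(y)=\left(D+\tfrac{2-p}p|y|^{p'}\right)^{-\frac{p-1}{2-p}},
\]
where $D=D(M)$ is the value for which $V_D$ has mass $M$.

Bonforte, Simonov and Stan \cite{BSS} proved that $v(\tau)/V_D\to1$ uniformly in $\rn$ precisely when $v_0$ belongs to the class $\X$ of integrable functions with
\[
\|v_0\|_{\X}:=\sup_{R>0}\,R^{\frac p{2-p}-N}\int_{|x|\ge R}v_0\dx<\infty.
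\]
The main theorem of Bonforte, Chlebicka and Simonov \cite[Theorem~1]{BCS} adds a rate $e^{-\sigma\tau}$, with $\sigma=\sigma(p,N)>0$. It is stated for $N\ge3$, and it extends to $N=2$ if $p\ne\frac32$. There is an exponent $p_M\in(p_c,2)$ at and below which $V_D$ has no finite moment of order $p'$. For $p\le p_M$ that theorem assumes, besides $v_0\in\X$, that
\begin{equation}\tag{H}\label{H}
V_{D_1}\le v_0\le V_{D_2}\quad\text{in }\rn\qquad\text{for some }D_1>D_2>0.
\end{equation}
Our aim is an elementary proof of this result. We obtain it in the following stronger form.

\begin{theo}\label{theo:main}
Let $N\ge1$, $p_c<p<2$, $0\le v_0\in\LL^1(\rn)\cap\X$, $M:=\|v_0\|_{\LL^1(\rn)}>0$ and $D=D(M)$. If $v$ is the weak solution to \eqref{RCPLE} with datum $v_0$, then
\[
\left\|\frac{v(\tau,\cdot)-V_D}{V_D}\right\|_{\LL^\infty(\rn)}\le K_\star\,e^{-\sigma\tau}\qquad\forall\,\tau\ge\tau_\star,
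\]
where
\[
\sigma=\frac{p-N(2-p)}4,\qquad \tau_\star=\beta\ln\left(2+\beta^{-1}\|v_0\|_{\X}^{2-p}\right),\qquad K_\star=C(p,N)\left(1+\|v_0\|_{\X}^{2-p}\right)^{1/4}.
\]
\end{theo}

\begin{rem}
(i) Condition \eqref{H} is not assumed. Whether it can be dropped is open problem (ii) in the last section of \cite{BCS}. By \cite{BSS}, the remaining hypothesis $v_0\in\X$ is necessary.

\noindent(ii) In the original time variable the rate is $t^{-1/4}$, see Theorem~\ref{theo:original}. The proof in \cite{BCS} leads to $t^{-\nu(2-p)/(N+1)}$, where $\nu\le1$ is a rate of convergence in $\LL^1$. That exponent is below $2/(N+1)^2$, hence below $\frac14$ for $N\ge2$.
\end{rem}

\noindent\textit{Strategy of the proof.} There are two steps. The first concerns radially nonincreasing solutions. The mass of such a solution in any centred ball lies between the corresponding masses of $\B_M(t+T)$ and $\B_M(t)$, for a suitable delay $T$. By monotonicity in $|x|$, this gives a relative error of order $\sqrt{T/t}$ in the whole space.

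The second step shows that at time $s$ a general solution lies between two radially nonincreasing functions whose masses differ by $O(s^{-1/2})$. Restarting the flow from these two functions, with $T$ of order $s$, we get a relative error of order $s^{-1/2}+\sqrt{s/t}$. It remains to take $s=\sqrt t$.

Apart from the basic theory of \eqref{CPLE}, the only estimate that we quote is the classical local $\LL^1$--$\LL^\infty$ smoothing effect. We use no entropy, Hardy--Poincar\'e inequality, Harnack inequality or quantitative gradient bound. Nor do we use any previous convergence theorem.

\medskip
\noindent\textit{Related results.} Entropy methods give rates for $p$ close to $2$ in the works of Del Pino and Dolbeault \cite{DD} and Agueh \cite{Agueh}. Smaller values of $p$ were considered in \cite{ABC}, and then in \cite{BCS}, where gaps in the arguments of \cite{ABC} are discussed. The proof in \cite[Sections~4 and~5]{BCS} starts from the global Harnack principle, the gradient estimates and the qualitative convergence of \cite{BSS}. It justifies the entropy production formula and compares the entropy and the Fisher information with their linearizations. A Hardy--Poincar\'e inequality then gives a rate in $\LL^1$, which is finally upgraded to the relative error.

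Our tools come from an older line of work on the porous medium and fast diffusion equations. Comparison of the masses of radial solutions is classical, see \cite{Vaz05}. Carrillo and V\'azquez \cite{CV} used it, with time-shifted Barenblatt solutions, to obtain rates for radial solutions of $\partial_tu=\Delta u^m$. Section~\ref{sec:radial} follows their idea. For compactly supported data it is well known that Aleksandrov's reflection makes solutions almost radial \cite{CVW}. V\'azquez \cite{Vaz03} used this fact to trap a solution between two radial ones. The same scheme is applied to equations of $p$-Laplace type by Parviainen and V\'azquez \cite[Section~5]{PV}; see also \cite[Section~8]{KKV} for a quantitative study of compactly supported porous medium flows.

What we add is a way of running this scheme for data with fat tails, with errors that are powers of time, uniformly in space. The key observation is that a solution to \eqref{CPLE} plus a constant is again a solution. The reflection principle therefore holds for all bounded data, up to an additive error which is read off from the tail.

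\medskip
\noindent\textbf{Organization.} Section~\ref{sec:original} restates the result for \eqref{CPLE}. Section~\ref{sec:prelim} lists the facts that we quote and proves two comparison lemmata. Radial solutions are treated in Section~\ref{sec:radial} and general ones in Section~\ref{sec:general}. Section~\ref{sec:comments} contains some comments.

\section{The result in the original variables}\label{sec:original}

We shall work with \eqref{CPLE}, for which the estimate takes a scale-invariant form.

\begin{theo}\label{theo:original}
Let $N\ge1$, $p_c<p<2$, $0\le u_0\in\LL^1(\rn)\cap\X$ and $M:=\|u_0\|_{\LL^1(\rn)}>0$. There is $C=C(p,N)$ such that the weak solution to \eqref{CPLE} satisfies
\begin{equation}\label{rate}
\left\|\frac{u(t,\cdot)}{\B_M(t,\cdot)}-1\right\|_{\LL^\infty(\rn)}\le C\left(\frac{\|u_0\|_{\X}^{2-p}}t\right)^{1/4}\qquad\forall\,t\ge\|u_0\|_{\X}^{2-p}.
\end{equation}
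\end{theo}

Theorem~\ref{theo:main} follows by the change of variables \eqref{change}. Both proofs are given in Section~\ref{ssec:proofs}.

\section{Preliminary information}\label{sec:prelim}

\subsection{Notation and Barenblatt solutions}

From now on $N\ge1$ and $p_c<p<2$. The letters $C$ and $c$, with or without indices, denote positive constants that depend only on $p$ and $N$. We write $B_r$ for the ball of radius $r$ centred at the origin, and $f(r)$ for the value of a radial function $f$ at $|x|=r$. Integrals without a domain are taken over $\rn$. The \emph{mass function} of $f\in\LL^1(\rn)$ is
\[
\mf[f](r):=\int_{B_r}f\dx,\qquad 0\le r\le\infty.
\]
We set
\begin{equation}\label{exponents}
q:=\frac p{2-p},\qquad \kappa:=q-N=\frac1{(2-p)\beta}>0,\qquad\text{so that}\qquad q+1=\frac2{2-p},\qquad \kappa p\beta=q.
\end{equation}
The following properties are immediate from \eqref{barenblatt}.
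\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\lambda^{-q}\,\B_M(t,r)\le\B_M(t,\lambda r)\le\B_M(t,r)$ for all $\lambda\ge1$.
\item\label{B2} $\B_M(t,x)=t^{-N\beta}\B_M(1,t^{-\beta}x)$, and $\B_M(t,0)=c\,M^{p\beta}t^{-N\beta}$.
\item\label{B3} The derivatives of $\ln\B_M(t,x)$ with respect to $\ln t$ and $\ln M$ are bounded by $C$. Hence, if $t'/t$ and $M'/M$ lie in $[\frac12,2]$, then
\[
\left\|\frac{\B_{M'}(t',\cdot)}{\B_M(t,\cdot)}-1\right\|_{\LL^\infty(\rn)}\le C\left(\Big|\frac{t'}t-1\Big|+\Big|\frac{M'}M-1\Big|\right).
\]
\end{enumerate}

\subsection{Well-posedness, boundedness and regularity}

As in \cite{BSS,BCS}, the weak solution to \eqref{CPLE} is the one provided by the existence and uniqueness theory of DiBenedetto and Herrero \cite{DH}. Weak solutions to \eqref{RCPLE} correspond to these through \eqref{change}. We use four standard facts, valid for $0\le u_0\in\LL^1(\rn)$. See also \cite[Section~2]{BSS} for an overview.
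\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} \emph{Semigroup, order and mass} \cite{DH,FDV}. The solution is nonnegative, belongs to $C([0,\infty);\LL^1(\rn))$ and has constant mass. For $s>0$, the function $u(s+\cdot)$ is the solution with datum $u(s)$. Ordered data give ordered solutions.

\item\label{F2} \emph{Gradient flow} \cite{Brezis}. Let $\mathcal V:=\{f\in\LL^2(\rn):\nabla f\in\LL^p(\rn)\}$. If also $u_0\in\LL^2(\rn)$, then $u$ is the $\LL^2$ gradient flow of $\frac1p\int|\nabla u|^p\dx$. Thus $t\mapsto u(t)\in\LL^2(\rn)$ is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$. For a.e.\ $t>0$ we have $u(t)\in\mathcal V$ and
\[
\int\partial_tu\,\varphi\dx+\int|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi\dx=0\qquad\forall\,\varphi\in\mathcal V.
\]

\item\label{F3} \emph{Local smoothing effect} (\cite{DH}, \cite[Theorem~2.1]{BIV}). For all $x\in\rn$ and $t,\rho>0$,
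\[
u(t,x)\le C\,t^{-N\beta}\left(\int_{|z-x|<\rho}u_0(z)\,\mathrm dz\right)^{p\beta}+C\left(\frac t{\rho^p}\right)^{\frac1{2-p}}.
\]

\item\label{F4} \emph{Regularity} \cite{DiB}. The functions $u$ and $\nabla u$ are continuous in $(0,\infty)\times\rn$.
\end{enumerate}

\subsection{Comparison principles}

The first lemma is Aleksandrov's reflection principle with an additive error.

\begin{lem}\label{lem:reflection}
Let $w$ solve \eqref{CPLE} with datum $0\le w_0\in\LL^1(\rn)\cap\LL^\infty(\rn)$. If $t>0$ and $|y|\ge|x|$, then
\begin{equation}\label{reflection}
w(t,y)\le w(t,x)+\sup\left\{w_0(z):\ |z|\ge\tfrac12(|y|-|x|)\right\}.
\end{equation}
If $w_0$ is radially nonincreasing, then so is $w(t)$.
\end{lem}

\begin{proof}
Assume $y\ne x$. Let $\Omega$ be the open half-space of points closer to $y$ than to $x$. Let $\pi$ be the reflection across $\partial\Omega$, so that $\pi y=x$. We have $\Omega=\{z:z\cdot e>d\}$, where
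\[
e=\frac{y-x}{|y-x|},\qquad d=\frac{|y|^2-|x|^2}{2|y-x|}\ge\frac{|y|-|x|}2\ge0.
\]
In particular, $|z|\ge\frac12(|y|-|x|)$ and $|\pi z|\le|z|$ for all $z\in\Omega$.

Set $\tilde w(t,z):=w(t,\pi z)$, which is also a solution, and $k:=\sup_\Omega(w_0-w_0\circ\pi)_+$. Since $w=\tilde w$ on $\partial\Omega$, the function $\varphi:=(w-\tilde w-k)_+\mathbf 1_\Omega$ belongs to $\mathcal V$ for a.e.\ $t>0$. By \ref{F2},
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\varphi^2\,\mathrm dz=-\int_{\{\varphi>0\}}\left(|\nabla w|^{p-2}\nabla w-|\nabla\tilde w|^{p-2}\nabla\tilde w\right)\cdot(\nabla w-\nabla\tilde w)\,\mathrm dz\le0.
\]
As $\varphi$ vanishes at $t=0$, it vanishes for all times. Evaluating at $y\in\Omega$ gives $w(t,y)\le w(t,x)+k$. Now $k\le\sup_\Omega w_0$, which proves \eqref{reflection}. If $w_0$ is radially nonincreasing, then $k=0$, so $w(t,y)\le w(t,x)$ whenever $|y|\ge|x|$.
\end{proof}

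The second lemma is the maximum principle for mass functions.

\begin{lem}\label{lem:mass}
Let $w$ and $\tilde w$ be radial solutions to \eqref{CPLE} with nonnegative integrable data, and let $Z(t,r):=\mf[w(t)-\tilde w(t)](r)$. Then $Z(t,r)\le\sup_{\rho\ge0}Z(0,\rho)$ for all $t,r\ge0$.
\end{lem}

\begin{proof}
By \ref{F1}, $Z$ is continuous on $[0,\infty)\times[0,\infty]$, and it does not depend on $t$ when $r=0$ or $r=\infty$. Let $\omega=N|B_1|$. Integrating the equation over $B_r$ and using \ref{F4}, we find for $t,r\in(0,\infty)$
\[
\partial_tZ=\omega\,r^{N-1}\left(|\partial_rw|^{p-2}\partial_rw-|\partial_r\tilde w|^{p-2}\partial_r\tilde w\right),\qquad \partial_rZ=\omega\,r^{N-1}(w-\tilde w).
\]
In particular $Z$ is $C^1$ in $t$ and $C^2$ in $r$ there.

Fix $t_1,\delta>0$ and suppose that $Z-\delta t$ attains its maximum over $[0,t_1]\times[0,\infty]$ at a point with $t>0$. At this point $0<r<\infty$, $\partial_tZ\ge\delta$, $\partial_rZ=0$ and $\partial_r^2Z\le0$. The last two relations give $\partial_rw\le\partial_r\tilde w$, hence $\partial_tZ\le0$, a contradiction. So the maximum is attained at $t=0$, and we let $\delta\to0$.
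\end{proof}

\section{Convergence in relative error for radial solutions}\label{sec:radial}

In this section we carry out the first step of the proof.

\begin{prop}\label{prop:radial}
Let $w$ solve \eqref{CPLE} with a bounded, radially nonincreasing datum $w_0\ge0$ of mass $M\in(0,\infty)$. Suppose that $\|w_0\|_{\X}\le A$. Then, with $T=C_1A^{2-p}$,
\[
\left\|\frac{w(t,\cdot)}{\B_M(t,\cdot)}-1\right\|_{\LL^\infty(\rn)}\le C\sqrt{\frac Tt}\qquad\forall\,t\ge T.
\]
\end{prop}

\begin{proof}
\textit{Step 1: mass functions.} Define $r_0$ and then $T$ by
\[
A\,r_0^{-\kappa}=\frac M2,\qquad \B_M(T,0)\,|B_{r_0}|=\frac M2.
\]
By \ref{B2} and the identity $N/\kappa=N(2-p)\beta=p\beta-1$, we have $T^{N\beta}=C\,M^{p\beta-1}(A/M)^{N/\kappa}=C\,A^{N(2-p)\beta}$. Thus $T=C_1A^{2-p}$. We claim that
\begin{equation}\label{sandwich}
\mf[\B_M(t+T)]\le\mf[w(t)]\le\mf[\B_M(t)]\qquad\forall\,t>0.
\end{equation}

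By Lemma~\ref{lem:mass}, it suffices to check the first inequality at $t=0$. The datum $w_0$ has mass at least $M/2$ in $B_{r_0}$ and is radially nonincreasing. So for $r\le r_0$ its average over $B_r$ is at least $M/(2|B_{r_0}|)=\max\B_M(T,\cdot)$, and the inequality holds for these $r$. Next, $\B_M(T)$ has mass at least $M/2$ outside $B_{r_0}$. For $r=\lambda r_0$ with $\lambda\ge1$, property \ref{B1} then gives
\[
\int_{|x|>r}\B_M(T,x)\dx=\lambda^N\int_{|x|>r_0}\B_M(T,\lambda x)\dx\ge\lambda^{-\kappa}\,\frac M2=A\,r^{-\kappa}\ge\int_{|x|>r}w_0\dx.
\]
Since the total masses agree, the inequality holds for $r\ge r_0$ as well.

For the second inequality, Lemma~\ref{lem:mass} yields, for all $\delta,\rho>0$,
\[
\mf[w(t)-\B_M(t+\delta)]\le\sup_{r\ge0}\,\mf[w_0-\B_M(\delta)](r)\le\int_{B_\rho}w_0\dx+\int_{|x|>\rho}\B_M(\delta,x)\dx.
\]
Letting $\delta\to0$ and then $\rho\to0$ proves \eqref{sandwich}.

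\smallskip
\noindent\textit{Step 2: pointwise values.} Fix $t\ge T$, write $f=w(t)$ and $b=\B_M(t)$, and set
\[
\eta:=\sqrt{T/t}\le1,\qquad \lambda:=1+\eta,\qquad \mu:=(1+\eta^2)^\beta.
\]
By \ref{B2}, the inequalities \eqref{sandwich} read $\mf[b](r/\mu)\le\mf[f](r)\le\mf[b](r)$ for all $r>0$. Both $b$ and, by Lemma~\ref{lem:reflection}, $f$ are radially nonincreasing. Therefore, for every $r>0$,
\begin{align*}
f(r)\left((\lambda\mu)^N-1\right)|B_r|&\ge\mf[f](\lambda\mu r)-\mf[f](r)\ge\mf[b](\lambda r)-\mf[b](r)\ge b(\lambda r)\left(\lambda^N-1\right)|B_r|,\\
f(\lambda\mu r)\left(\lambda^N-1\right)|B_{\mu r}|&\le\mf[f](\lambda\mu r)-\mf[f](\mu r)\le\mf[b](\lambda\mu r)-\mf[b](r)\le b(r)\left((\lambda\mu)^N-1\right)|B_r|.
\end{align*}
By \ref{B1}, $b(\lambda r)\ge\lambda^{-q}b(r)$ and $b(r)\le(\lambda\mu)^qb(\lambda\mu r)$. Hence $Q^{-1}\le f/b\le Q$ in $\rn$, where
\[
Q:=(\lambda\mu)^q\,\frac{(\lambda\mu)^N-1}{\lambda^N-1}=(\lambda\mu)^q\left(1+\lambda^N\,\frac{\mu^N-1}{\lambda^N-1}\right).
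\]
Finally $Q\le1+C\eta$, because $\mu^N-1\le C\eta^2$ and $\lambda^N-1\ge\eta$.
\end{proof}

\section{Convergence in relative error for general solutions}\label{sec:general}

We now reduce the general case to the radial one. Let $u$ be as in Theorem~\ref{theo:original}, and put $A=\|u_0\|_{\X}>0$ and $L=(A/M)^{1/\kappa}$. The map
\[
u(t,x)\longmapsto A^{-1}L^q\,u(A^{2-p}t,Lx)
\]
sends solutions to solutions and $\B_M$ to $\B_1$. It leaves \eqref{rate} invariant and reduces the problem to the case
\begin{equation}\label{normal}
\|u_0\|_{\LL^1(\rn)}=\|u_0\|_{\X}=1.
\end{equation}

\subsection{Radial envelopes}

We start with a rough upper bound. It is a form of the upper estimate in \cite{BSS}, and we include the short proof. Let
\[
F_s(r):=s^{\frac1{2-p}}\,(r+s^\beta)^{-q}.
\]
From \eqref{barenblatt} and \eqref{exponents} we see that, for all $s>0$,
\begin{equation}\label{F}
\int F_s\dx=C,\qquad \|F_s\|_{\X}\le C\,s^{\frac1{2-p}},\qquad F_s\le C\,\B_1(s).
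\end{equation}

\begin{lem}\label{lem:upper}
Under \eqref{normal}, we have $u(s,x)\le C_0F_s(|x|)$ for all $s\ge1$ and $x\in\rn$.
\end{lem}

\begin{proof}
Letting $\rho\to\infty$ in \ref{F3} gives $u(s,x)\le Cs^{-N\beta}=Cs^{\frac1{2-p}}(s^\beta)^{-q}$. For $x\ne0$ we may also take $\rho=|x|/2$. Then the integral in \ref{F3} is at most $(|x|/2)^{-\kappa}$. Since $\kappa p\beta=q$ and $s\ge1$, we obtain $u(s,x)\le Cs^{\frac1{2-p}}|x|^{-q}$. The smaller of the two bounds is at most $C_0F_s(|x|)$.
\end{proof}

The next statement says that $u(s)$ is almost radially nonincreasing.

\begin{prop}\label{prop:envelopes}
Assume \eqref{normal}, let $s>1$, and define the radially nonincreasing functions
\[
g(r):=\inf_{|x|\le r}u(s,x),\qquad h(r):=\sup_{|x|\ge r}u(s,x).
\]
Then $0\le g\le u(s)\le h\le C_0F_s$, and
\[
\int(h-g)\dx\le C\,s^{-1/2}.
\]
\end{prop}

\begin{proof}
The pointwise inequalities follow from the definitions and Lemma~\ref{lem:upper}. Put
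\[
\ve:=s^{-1/2},\qquad \psi(r):=r+\ve\,(r+s^\beta).
\]
We apply Lemma~\ref{lem:reflection} to the solution with datum $u(1)$, which is bounded and satisfies $u(1,z)\le C_0|z|^{-q}$. For $|x|\le r$ and $|y|\ge\psi(r)$ it gives
\[
u(s,y)\le u(s,x)+C\,\ve^{-q}(r+s^\beta)^{-q}=u(s,x)+C\,\ve\,F_s(r),
\]
because $s^{-\frac1{2-p}}=\ve^{q+1}$. Thus $h\circ\psi\le g+C\ve F_s$, and by \eqref{F}
\begin{equation}\label{first}
\int(h\circ\psi-g)\dx\le C\ve.
\end{equation}

It remains to compare $h$ with $h\circ\psi$. Since $\psi(r)\ge r$ and $\psi'\ge1$, every nonnegative radial function $f$ satisfies
\[
\int_0^\infty f(\psi(r))\,r^{N-1}\dr\le\int_0^\infty f(\psi(r))\,\psi(r)^{N-1}\psi'(r)\dr\le\int_0^\infty f(r)\,r^{N-1}\dr.
\]
We take $f=C_0F_s-h$ and observe that $F_s\circ\psi=(1+\ve)^{-q}F_s$. This yields
\[
\int(h-h\circ\psi)\dx\le C_0\int(F_s-F_s\circ\psi)\dx\le C_0\,q\,\ve\int F_s\dx\le C\ve.
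\]
Adding this to \eqref{first} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{theo:main} and~\ref{theo:original}}\label{ssec:proofs}

\begin{proof}[Proof of Theorem~\ref{theo:original}]
We may assume \eqref{normal}. For $t\ge1$, Lemma~\ref{lem:upper} and \eqref{F} give $0\le u(t)\le C\B_1(t)$. It is therefore enough to prove \eqref{rate} when $t$ exceeds a large constant depending on $p$ and $N$.

Let $s=\sqrt t$, and let $g$ and $h$ be as in Proposition~\ref{prop:envelopes}. Their masses $M_-$ and $M_+$ satisfy $M_-\le1\le M_+$ and $M_+-M_-\le Ct^{-1/4}$. In particular, they lie in $[\frac12,2]$ for large $t$. Denote by $w_-$ and $w_+$ the solutions with data $g$ and $h$, respectively. By \ref{F1},
\begin{equation}\label{trap}
w_-(t-s)\le u(t)\le w_+(t-s).
\end{equation}
By \eqref{F}, both data have $\X$-norm at most $Cs^{\frac1{2-p}}$. So Proposition~\ref{prop:radial} applies to $w_\pm$ with $T=Cs$. For large $t$ we have $t-s\ge t/2\ge T$, and therefore
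\[
\left\|\frac{w_\pm(t-s)}{\B_{M_\pm}(t-s)}-1\right\|_{\LL^\infty(\rn)}\le C\sqrt{\frac st}=C\,t^{-1/4}.
\]
On the other hand, \ref{B3} gives
\[
\left\|\frac{\B_{M_\pm}(t-s)}{\B_1(t)}-1\right\|_{\LL^\infty(\rn)}\le C\left(\frac st+|M_\pm-1|\right)\le C\,t^{-1/4}.
\]
These two estimates and \eqref{trap} imply $|u(t)/\B_1(t)-1|\le Ct^{-1/4}$ in $\rn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $u$ correspond to $v$ through \eqref{change}, and set $A=\|v_0\|_{\X}$. With $x=e^\tau y$ we have
\[
\frac{v(\tau,y)}{V_D(y)}=\frac{u(t,x)}{\B_M(t,x)}\cdot\frac{\B_M(t,x)}{\B_M(t+\beta,x)}.
\]
If $\tau\ge\tau_\star$, then $t\ge\beta+A^{2-p}$ and $t\ge\frac\beta2e^{\tau/\beta}$. Applying Theorem~\ref{theo:original} to the first factor and \ref{B3} to the second, we get
\[
\left\|\frac{v(\tau)}{V_D}-1\right\|_{\LL^\infty(\rn)}\le C\left(\frac{A^{2-p}}t\right)^{1/4}+C\,\frac\beta t\le C\left(1+A^{2-p}\right)^{1/4}e^{-\frac\tau{4\beta}}.
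\]
Since $\sigma=1/(4\beta)$, this is the claim.
\end{proof}

\section{Comments, extensions and open problems}\label{sec:comments}

\begin{enumerate}[\itshape(i)]
\item Theorem~\ref{theo:original} also quantifies the convergence in $\LL^1$ for an arbitrary datum $0\le u_0\in\LL^1(\rn)$ of mass $M>0$. For all $R,t>0$,
\[
\|u(t)-\B_M(t)\|_{\LL^1(\rn)}\le2\,\delta_R+C\,M\left(\frac{M^{2-p}R^{1/\beta}}t\right)^{1/4},\qquad \delta_R:=\int_{|x|\ge R}u_0\dx.
\]
This is trivial if $\delta_R=M$ or $t<M^{2-p}R^{1/\beta}$, provided $C\ge2$. Otherwise we apply \eqref{rate} to the solution $u^R$ with datum $u_0\mathbf 1_{B_R}$, whose $\X$-norm is at most $MR^\kappa$. We then use that $u(t)-u^R(t)$ and $\B_M(t)-\B_{M-\delta_R}(t)$ are nonnegative and have mass $\delta_R$.

\item We do not expect the exponent $\frac14$ to be sharp. Translating $\B_M$ in time or in space produces relative errors of order $t^{-1}$ or $t^{-\beta}$, respectively, so no exponent above $\min\{1,\beta\}$ can hold for the whole class $\X$. Our argument does not identify the optimal one.

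\item Only Theorem~1 of \cite{BCS} is reproved here. The results of that paper on the decay of the entropy, on radial derivatives and on the range $p\le p_c$ are not addressed. For $p\le p_c$ the Barenblatt profiles have infinite mass, and our proof does not apply.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Agueh} M.~Agueh. Rates of decay to equilibria for $p$-Laplacian type equations. \emph{Nonlinear Anal.}, 68:1909--1927, 2008.

\bibitem{ABC} M.~Agueh, A.~Blanchet, and J.~A. Carrillo. Large time asymptotics of the doubly nonlinear equation in the non-displacement convexity regime. \emph{J. Evol. Equ.}, 10:59--84, 2010.

\bibitem{BCS} M.~Bonforte, I.~Chlebicka, and N.~Simonov. Refined asymptotics for the Cauchy problem for the fast $p$-Laplace evolution equation. arXiv:2405.05405.

\bibitem{BIV} M.~Bonforte, R.~G. Iagar, and J.~L. V\'azquez. Local smoothing effects, positivity, and Harnack inequalities for the fast $p$-Laplacian equation. \emph{Adv. Math.}, 224:2151--2215, 2010.

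\bibitem{BSS} M.~Bonforte, N.~Simonov, and D.~Stan. The Cauchy problem for the fast $p$-Laplacian evolution equation. Characterization of the global Harnack principle and fine asymptotic behaviour. \emph{J. Math. Pures Appl.}, 163:83--131, 2022.

\bibitem{Brezis} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CVW} L.~A. Caffarelli, J.~L. V\'azquez, and N.~I. Wolanski. Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation. \emph{Indiana Univ. Math. J.}, 36:373--401, 1987.

\bibitem{CV} J.~A. Carrillo and J.~L. V\'azquez. Fine asymptotics for fast diffusion equations. \emph{Comm. Partial Differential Equations}, 28:1023--1056, 2003.

\bibitem{DD} M.~Del~Pino and J.~Dolbeault. Asymptotic behavior of nonlinear diffusions. \emph{Math. Res. Lett.}, 10:551--557, 2003.

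\bibitem{DiB} E.~DiBenedetto. \emph{Degenerate Parabolic Equations}. Springer, 1993.

\bibitem{DH} E.~DiBenedetto and M.~A. Herrero. Non-negative solutions of the evolution $p$-Laplacian equation. Initial traces and Cauchy problem when $1<p<2$. \emph{Arch. Rational Mech. Anal.}, 111:225--290, 1990.

\bibitem{FDV} A.~Z. Fino, F.~G. D\"uzg\"un, and V.~Vespri. Conservation of the mass for solutions to a class of singular parabolic equations. \emph{Kodai Math. J.}, 37:519--531, 2014.

\bibitem{KKV} C.~Kienzler, H.~Koch, and J.~L. V\'azquez. Flatness implies smoothness for solutions of the porous medium equation. arXiv:1609.09048.

\bibitem{PV} M.~Parviainen and J.~L. V\'azquez. Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications. arXiv:1801.00613.

\bibitem{Vaz03} J.~L. V\'azquez. Asymptotic behaviour for the porous medium equation posed in the whole space. \emph{J. Evol. Equ.}, 3:67--118, 2003.

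\bibitem{Vaz05} J.~L. V\'azquez. Symmetrization and mass comparison for degenerate nonlinear parabolic and related elliptic equations. \emph{Adv. Nonlinear Stud.}, 5:87--131, 2005.

\end{thebibliography}

\end{document}
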